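\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rema}[prop]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\sO}{\mathscr O}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\ba}{\mathbf a}
\newcommand{\bx}{\mathbf x}
\newcommand{\tX}{\tilde X}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Chow stability of nodal curves by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li and Wang that a polarized weighted pointed curve of large degree is Chow (semi)stable exactly when it is slope (semi)stable. The Hilbert--Mumford criterion is reduced to Riemann--Roch and two inequalities for a convex function of one variable. The proof gives an explicit bound on the degree, linear in the genus.
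\end{abstract}

\maketitle

\section{Introduction and statement of main result}

Mumford \cite{Mum} and Gieseker \cite{Gie} checked the Hilbert--Mumford criterion for smooth curves of large degree, and reached nodal curves by degeneration. Caporaso \cite{Cap} determined the semistable polarized curves of large degree by the same strategy. Li and Wang \cite{LW} then checked the criterion on the nodal curves themselves, and allowed weighted marked points in the sense of Hassett \cite{Hass}. The purpose of this paper is to give a simpler proof of their theorem.

We work over an algebraically closed field. A curve is reduced, connected and projective, and its genus $g$ is the arithmetic genus. A subcurve is any union of irreducible components.

\begin{defi}
A \emph{polarized weighted pointed curve} $(X,L,\bx,\ba)$ is a curve $X$ with an ample line bundle $L$, smooth points $x_1,\dots,x_n$ and weights $a_1,\dots,a_n\in\QQ_{\ge0}$. Writing $a(S)=\sum_{x_j\in S}a_j$ for $S\subset X$, we require $a(p)\le1$ for each point $p$.
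\end{defi}

Put $d=\deg L$, $V=H^0(L)$ and $W=V^\vee$. If $L$ is very ample, the Chow form of $X\subset\PP W$ and the marked points define a point of
\[
\mathrm{Div}^{d,d}[(\PP W^\vee)^2]\times(\PP W)^n .
\]
We polarize this product of projective spaces by $\sO(1,a_1,\dots,a_n)$. For a non-trivial one-parameter subgroup (1-PS) $\lambda$ of $SL(W)$, let $\omega_\ba(\lambda)$ be the Hilbert--Mumford weight of this point. It is written out in \eqref{mumford}.

\begin{defi}
We call $(X,L,\bx,\ba)$ \emph{semistable} (resp.\ \emph{stable}) if $L$ is very ample and $\omega_\ba(\lambda)\ge0$ (resp.\ $>0$) for every 1-PS $\lambda$.
\end{defi}

For a subcurve $Y$, let $d_Y=\deg L|_Y$, $Y^\complement=\overline{X\setminus Y}$ and $\ell_Y=|Y\cap Y^\complement|$. We set
\begin{equation}\label{sigma}
\mu=\frac{d+a(X)/2}{h^0(L)},\qquad
\sigma(Y)=\mu\,h^0(L|_Y)-\Bigl(d_Y+\frac{\ell_Y}2+\frac{a(Y)}2\Bigr).
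\end{equation}
Note that $\sigma(\emptyset)=\sigma(X)=0$.

\begin{defi}
We call $(X,L,\bx,\ba)$ \emph{slope semistable} if $X$ is nodal and $\sigma(Y)\ge0$ for all subcurves $Y$. We call it \emph{slope stable} if moreover $\sigma(Y)>0$ for all $Y\ne\emptyset$ with $h^0(L|_Y)<h^0(L)$.
\end{defi}

\begin{theo}\label{main}
Fix $g$ and $\ba$ with $\kappa:=2g-2+\sum a_j>0$, and let $r\ge1$ be an integer such that all $ra_j$ are integers. A polarized weighted pointed curve of genus $g$, weights $\ba$ and degree
\[
d\ge 18r^2\kappa
\]
is (semi)stable if and only if it is slope (semi)stable.
\end{theo}

\begin{rema}
This is \cite[Thm.~1.5]{LW} with an explicit bound. (We use the numbering of the August 2011 preprint.) That text is not consistent on two points, and each time we have taken the reading under which the theorem is true.

(1) Its hypothesis is $\chi_\ba>0$. We take $2\chi_\ba=\kappa$, as in \cite[Def.~6.1]{LW}. The formula $\chi_\ba=g-1+\sum a_j$ in its introduction would also admit the range $g=0$, $1<\sum a_j\le2$. But $\PP^1$ with two points of weight one is vacuously slope stable and is fixed by a 1-PS, so it is not stable.

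(2) The restriction $h^0(L|_Y)<h^0(L)$ appears in \cite[Prop.~1.6]{LW} but not in \cite[Def.~1.4]{LW}. Dropping it strengthens slope stability, so the implication from slope stability to stability is covered on either reading. The converse needs it. Indeed, let $X$ be an unmarked nodal curve made of a smooth curve $Y$ of positive genus and large degree, and a line meeting $Y$ twice. Then $X$ is stable by Theorem \ref{main}, although $\sigma(Y)=0$.
\end{rema}

Without marked points the theorem goes back to Caporaso \cite{Cap}, and the degeneration method gives the better range $d>4(2g-2)$ \cite{BFMV}. For Hilbert stability of pointed curves, see Baldwin and Swinarski \cite{BS} and, in the smooth weighted case, Swinarski \cite{Swi}. To our knowledge, the only earlier proof in the generality of Theorem \ref{main} is that of \cite{LW}.

Here is the idea of the proof. A 1-PS gives an increasing filtration $V_t$ of $V$, and its Newton polygon at a point $p$ of the normalization is described by a convex function $f_p(t)$. We must bound $\sum_p\int f_p$ in terms of $\int\codim V_t$. Sections in $V_t$ vanish at $p$ to order at least $\lceil f_p(t)\rceil$. By the trapezoid rule, rounding up gains enough to pay for the nodes and the marked points. By Riemann--Roch, the vanishing conditions on a component are independent until their number comes within a constant of its degree. Since $\sum_pf_p$ is convex, the part of the integral lost in this way is a fraction $O(d^{-2})$ of the whole. The criterion allows a loss of $1-\mu^{-1}$, which is of order $d^{-1}$.

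Several ingredients come from earlier work. Convex envelopes are used in \cite{Mum,Gie}, and vanishing orders are followed point by point in \cite{Swi}. The Newton polygon formula and the gain from the trapezoid rule are in \cite[Cor.~2.7, Lem.~4.2]{LW}; we reprove both. Convexity is also used against special divisors in \cite[Lem.~4.3]{LW}, one polygon at a time. A global envelope, defined much like \eqref{fp}, occurs in Z.~Li's work on K3 surfaces \cite{ZLi}. The proof of necessity uses test subgroups of the kind introduced by Mumford and Gieseker.

The new step is to apply Riemann--Roch to the rounded envelopes, rather than to the actual base loci of the $V_t$, and to apply convexity to the sum of the envelopes. One scaling inequality then controls the whole error. This removes from the argument of \cite{LW} the reduction to staircase subgroups, the classification of their jumps, the case distinctions on the number and shape of the polygons, and the linear programming. No degeneration is needed, and the stability of smooth curves is not assumed.

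Section 2 expresses the weight through the functions $f_p$. Section 3 describes the components of a slope semistable curve. Section 4 contains the estimate for one component. In Section 5 we add up these estimates and prove Theorem \ref{main}.

The hypotheses of Theorem \ref{main} are in force throughout. We put $k=(d+a(X)/2)/\kappa$. Since $\chi(L)=d+a(X)/2-\kappa/2$, we have
\begin{equation}\label{mu}
k\ge18r^2,\qquad \mu^{-1}\ge1-\frac1{2k},\qquad \mu\le\frac{36}{35},
\end{equation}
and the middle inequality is an equality when $H^1(L)=0$.

\medskip
\noindent\textbf{List of notations}

\smallskip
\begin{tabular}{lll}
$y_+$ & $\max(y,0)$ & \\
$\pi:\tX\to X$ & the normalization & \\
$X_\alpha$; $\tX_\alpha$; $g_\alpha$ & a component; its normalization; the genus of $\tX_\alpha$ & \\
$d_\alpha$; $\ell_\alpha$; $\kappa_\alpha$ & $d_Y$; $\ell_Y$; $\kappa_Y$ for $Y=X_\alpha$ & \eqref{sigma}, \eqref{RR}\\
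$V_t$; $b_\alpha$; $\rho(p)$ & the filtration; the least weight on $X_\alpha$; at $p$ & \eqref{filt}\\
$f_p$; $A_p$ & the envelope at $p$; its integral & \eqref{fp}\\
$N_\alpha$; $\nu_\alpha$; $M_\alpha$ & branches of nodes; their number; $\pi^*L|_{\tX_\alpha}(-N_\alpha)$ & \S3\\
$D_\alpha(t)$; $c_\alpha(t)$ & the rounded divisor; its truncated degree & \eqref{D}
\end{tabular}

\section{Chow weight and Newton polygon}

In this section $L$ is very ample, and $X$ need not be nodal. A 1-PS $\lambda$ is given by a basis $s_0,\dots,s_m$ of $V$ and integers $\rho_i$, not all zero, with $\min\rho_i=0$. It acts on the dual basis by
\[
\lambda(\tau)=\tau^{-\bar\rho}\,\mathrm{diag}[\tau^{\rho_0},\dots,\tau^{\rho_m}],\qquad \bar\rho=\frac1{m+1}\sum\rho_i .
\]
We allow $\bar\rho$ to be fractional, since the weight is homogeneous in the $\rho_i$. For real $t\ge0$, a component $X_\alpha$, and a point $p$ of $X$ or $\tX$, put
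\begin{equation}\label{filt}
V_t=\langle s_i\mid\rho_i\le t\rangle,\quad
b_\alpha=\min\{\rho_i\mid s_i|_{X_\alpha}\ne0\},\quad
\rho(p)=\min\{\rho_i\mid s_i(p)\ne0\}.
\end{equation}

Let $L[\tau]$ be the pull-back of $L$ to $X\times\mathbb A^1$, and let $\sI\subset L[\tau]$ be generated by the sections $\tau^{\rho_i}s_i$. Define $e(\sI)$ by $\chi(L^l[\tau]/\sI^l)=e(\sI)\,l^2/2+O(l)$. Mumford's formula for the weight of a Chow form \cite[\S2, Thm.~2.9 and its proof]{Mum}, added to the weights of the points $x_j\in\PP W$, reads
\begin{equation}\label{mumford}
\omega_\ba(\lambda)=2d\bar\rho-e(\sI)+\sum_ja_j\bigl(\bar\rho-\rho(x_j)\bigr).
\end{equation}

\begin{defi}
For $p\in\tX_\alpha$ and $t\ge b_\alpha$ we define
\begin{equation}\label{fp}
f_p(t)=\min\Bigl\{\sum\xi_i\ord_ps_i\Bigm|\xi_i\ge0,\ \sum\xi_i=1,\ \sum\xi_i\rho_i\le t\Bigr\},
\end{equation}
where $i$ runs over the indices with $s_i|_{X_\alpha}\ne0$. We put $A_p=\int_{b_\alpha}^\infty f_p\,dt$.
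\end{defi}

The region above the graph of $f_p$ is the convex hull of the quadrants $(\rho_i,\ord_ps_i)+\RR^2_{\ge0}$. So $f_p$ is convex, non-increasing and piecewise linear, and $f_p(t)>0$ exactly when $t<\rho(p)$. Vanishing orders are integers, so for $t\ge b_\alpha$
\begin{equation}\label{vanish}
\ord_ps\ge\lceil f_p(t)\rceil\ \text{ for all }s\in V_t,
\qquad\text{and}\qquad
\sum_{p\in\tX_\alpha}\lceil f_p(t)\rceil\le d_\alpha .
\end{equation}
The second inequality follows from the first, applied to an $s$ that is non-zero on $X_\alpha$. In particular, only finitely many $f_p$ are non-zero.

\begin{prop}\label{weight}
Let $E=\sum_\alpha d_\alpha b_\alpha+\sum_{p\in\tX}A_p$. Then $e(\sI)=2E$, and hence
\begin{equation}\label{omega}
\tfrac12\,\omega_\ba(\lambda)=\mu\sum_i\rho_i-E-\tfrac12\sum_ja_j\rho(x_j).
\end{equation}
\end{prop}

\begin{proof}
Let $\sJ_j\subset L^l$ be generated by the monomials in the $s_i$ of degree $l$ and weight at most $j$. Then $\sI^l=\bigoplus_j\sJ_j\tau^j$, so
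\[
\chi(L^l[\tau]/\sI^l)=\sum_{0\le j<l\max\rho_i}\chi(L^l/\sJ_j).
\]
There are $O(l)$ terms, so we may change each by $O(1)$, uniformly in $j$ and $l$.

Let $\tilde\sJ_j\subset\pi^*L^l$ be generated by the same monomials, and let $\mathfrak c$ be the conductor of $\pi$. Then $\mathfrak c\,\pi_*\tilde\sJ_j\subset\sJ_j\subset\pi_*\tilde\sJ_j$. As $\tilde\sJ_j$ is locally principal, $\pi_*\tilde\sJ_j/\sJ_j$ has length at most that of $\sO_{\tX}/\mathfrak c$. The same holds for $\pi_*\pi^*L^l/L^l$. So we may replace each term by $\chi(\pi^*L^l/\tilde\sJ_j)$, and work on one $\tX_\alpha$.

If $j<lb_\alpha$, then $\tilde\sJ_j$ is zero on $\tX_\alpha$, and the contribution is $ld_\alpha+O(1)$. If $j\ge lb_\alpha$, the contribution is the sum over $p\in\tX_\alpha$ of the least order at $p$ of one of our monomials. Fix a basis vector $s$ of weight $b_\alpha$ that is non-zero on $X_\alpha$. Only the zeros of $s$ contribute, since $s^l$ is one of the monomials. The least order at $p$ is at least $lf_p(j/l)$ by \eqref{fp}. It is also at most $lf_p(j/l)+O(1)$: take a minimizer $(\xi_i)$, form $\prod s_i^{\lfloor l\xi_i\rfloor}$, and restore the degree with at most $m+1$ factors $s$. The resulting monomial has weight at most $j$.

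Summing over $j$ gives Riemann sums of the monotone functions $f_p$. The total for $\tX_\alpha$ is $l^2\bigl(d_\alpha b_\alpha+\sum_{p\in\tX_\alpha}A_p\bigr)+O(l)$.
\end{proof}

\section{Components of a slope semistable curve}

Let $X$ be nodal, with set of nodes $\Sigma$. Put $N_\alpha=\pi^{-1}(\Sigma)\cap\tX_\alpha$, $\nu_\alpha=|N_\alpha|$ and $M_\alpha=\pi^*L|_{\tX_\alpha}(-N_\alpha)$. For a subcurve $Y$ put $\kappa_Y=\deg\omega_X|_Y+a(Y)$. Adjunction and Riemann--Roch give
\begin{equation}\label{RR}
\kappa_\alpha=2g_\alpha-2+\nu_\alpha+a(X_\alpha),\qquad
d_Y+\frac{\ell_Y}2+\frac{a(Y)}2=\chi(L|_Y)+\frac{\kappa_Y}2 .
\end{equation}
We call $X_\alpha$ \emph{exceptional} if $X_\alpha\cong\PP^1$, $d_\alpha=1$, $\ell_\alpha=2$ and $a(X_\alpha)=0$.

\begin{prop}\label{comp}
Suppose $(X,L,\bx,\ba)$ is slope semistable.
\begin{enumerate}
\item The exceptional components are pairwise disjoint. Every other component has $\kappa_\alpha\ge1/r$ and $\deg M_\alpha\ge\frac34k\kappa_\alpha$.
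\item For every subcurve $Y$ we have $H^1(L|_Y)=0$, and evaluation at the nodes gives an exact sequence
\begin{equation}\label{seq}
0\to\bigoplus_{X_\alpha\subset Y}H^0(M_\alpha)\to H^0(L|_Y)\to\bigoplus_{q\in\Sigma\cap Y}L|_q\to0 .
\end{equation}
\item $L$ is very ample.
\end{enumerate}
\end{prop}

\begin{proof}
We first show $H^1(L|_{X_\alpha})=0$. If $X$ is irreducible, this holds because $d>2g-2$. Otherwise put $h=h^0(L|_{X_\alpha})$. From $\sigma(X_\alpha)\ge0$ and \eqref{mu} we get $d_\alpha+\frac12<\frac54h$, so $h\ge2$. Clifford's theorem says that a line bundle on an integral curve with $h^0,h^1\ne0$ has degree at least $2h^0-2$ \cite[Appendix]{EKS}. So $H^1(L|_{X_\alpha})\ne0$ would give $d_\alpha+\frac12\ge2h-\frac32\ge\frac54h$, a contradiction.

Put $P=d_\alpha+\ell_\alpha/2+a(X_\alpha)/2$. By \eqref{RR}, the inequality $\sigma(X_\alpha)\ge0$ now says $P/\mu\le P-\kappa_\alpha/2$. So $P\ge k\kappa_\alpha$ by \eqref{mu}. If $\kappa_\alpha>0$, then $\kappa_\alpha\ge1/r$ and $\nu_\alpha+a(X_\alpha)\le\kappa_\alpha+2\le3r\kappa_\alpha$. As $\ell_\alpha\le\nu_\alpha$, we obtain in this case
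\[
\deg M_\alpha=d_\alpha-\nu_\alpha\ge P-\tfrac32\bigl(\nu_\alpha+a(X_\alpha)\bigr)\ge\bigl(k-\tfrac92r\bigr)\kappa_\alpha\ge\tfrac34k\kappa_\alpha .
\]
It follows that
\begin{equation}\label{pos}
\deg M_\alpha-(2g_\alpha-2)=\deg(L\otimes\omega_X^{-1})|_{X_\alpha}\ge d_\alpha-\kappa_\alpha\ge
\begin{cases}3&\text{if }\kappa_\alpha>0,\\ 1&\text{if }\kappa_\alpha\le0.\end{cases}
\end{equation}
Thus $H^1(M_\alpha)=0$ for all $\alpha$. The kernel of the surjection of sheaves $L|_Y\to\bigoplus_{q\in\Sigma\cap Y}L|_q$ is $\bigoplus_{X_\alpha\subset Y}\pi_*M_\alpha$, so (2) follows.

By (2), \eqref{mu} and \eqref{RR}, we have $\mu>1$ and $\sigma(Y)=(\mu-1)h^0(L|_Y)-\kappa_Y/2$. Let $Y$ be the union of the components with $\kappa_\alpha>0$; it is non-empty since $\kappa>0$. Then $\sigma(Y)\ge0=\sigma(X)$ gives
\[
(\mu-1)\bigl(h^0(L)-h^0(L|_Y)\bigr)\le\kappa_{Y^\complement}/2\le0 .
\]
By \eqref{seq}, every node therefore lies on $Y$, and every $X_\alpha\subset Y^\complement$ has $h^0(M_\alpha)=0$ and $\kappa_\alpha=0$. Since $\nu_\alpha\ge1$, such a component has $g_\alpha=0$, $\nu_\alpha+a(X_\alpha)=2$ and $\nu_\alpha>d_\alpha\ge1$. As all nodes lie on $Y$, these components are exceptional and disjoint. This proves (1).

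By \cite[Thm.~1.1]{CFHR}, $L$ is very ample provided $d_Y\ge2p_a(Y)+1$ for all non-empty subcurves $Y$, where $p_a(Y)=1-\chi(\sO_Y)$. By adjunction this condition is $\deg(L\otimes\omega_X^{-1})|_Y+\ell_Y\ge3$. It follows from \eqref{pos}, because $\ell_Y\ge2$ when all components of $Y$ are exceptional.
\end{proof}

\section{Main estimate for one component}

In this section $(X,L,\bx,\ba)$ is slope semistable, and we fix a 1-PS $\lambda$ and a component $X_\alpha$. Put $K_\alpha=1$ if $X_\alpha$ is exceptional, and $K_\alpha=\deg M_\alpha-2g_\alpha+1$ otherwise. It is positive by \eqref{pos}. For $t\ge b_\alpha$ we define an effective divisor on $\tX_\alpha$ and its truncated degree:
\begin{equation}\label{D}
\begin{gathered}
D_\alpha(t)=\sum_{p\notin N_\alpha}\lceil f_p(t)\rceil\,p+\sum_{p\in N_\alpha}\bigl(\lceil f_p(t)\rceil-1\bigr)_+\,p,\\
c_\alpha(t)=\min\{\deg D_\alpha(t),K_\alpha\}.
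\end{gathered}
\end{equation}
Let $\mu'=(1-\frac2{5k})^{-1}$. Since $\mu=(1-\frac1{2k})^{-1}$, we have $1<\mu'<\mu$.

\begin{theo}\label{est}
With this notation,
\[
\sum_{p\in\tX_\alpha}A_p+\frac12\sum_{x_j\in X_\alpha}a_j\bigl(\rho(x_j)-b_\alpha\bigr)
-\frac12\sum_{p\in N_\alpha}\bigl(\rho(p)-b_\alpha\bigr)
\le\mu'\int_{b_\alpha}^\infty c_\alpha(t)\,dt .
\]
\end{theo}

The proof rests on the following two inequalities.

\begin{lemm}\label{convex}
Let $f:[b,\infty)\to[0,H]$ be continuous, convex, and zero for large $t$. Let $T$ be the length of the interval $\{f>0\}$, and let $0\le\theta\le1$. Then
\[
\text{\rm(1)}\quad\int\lceil f\rceil\ge\int f+\frac T2,
\qquad\qquad
\text{\rm(2)}\quad\int\bigl(f-(1-\theta)H\bigr)_+\le\theta^2\int f .
\]
\end{lemm}

\begin{proof}
For $y\ge0$ let $\psi(y)=\min\{t\mid f(t)\le y\}-b$, the length of $\{f>y\}$. The function $\psi$ is convex, since the region above its graph is a mirror image of the region above that of $f$. Also $\psi(0)=T$, $\psi(H)=0$ and $\int f=\int\psi$. The trapezoid rule gives (1):
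\[
\int f\le\sum_{j\ge0}\frac{\psi(j)+\psi(j+1)}2=\sum_{j\ge0}\psi(j)-\frac T2=\int\lceil f\rceil-\frac T2 .
\]
The left side of (2) equals
\[
\int_{(1-\theta)H}^H\psi(y)\,dy=\theta\int_0^H\psi\bigl(\theta y+(1-\theta)H\bigr)\,dy\le\theta^2\int_0^H\psi(y)\,dy. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
All points are on $\tX_\alpha$ and all integrals are over $[b_\alpha,\infty)$. We round up only as much as the marked points and the nodes require, and put
\[
u=\sum_{p\notin N_\alpha}\Bigl((1-a(p))f_p+a(p)\lceil f_p\rceil\Bigr)+\sum_{p\in N_\alpha}\bigl(\lceil f_p\rceil-1\bigr)_+ .
\]
The interval $\{f_p>0\}$ has length $\rho(p)-b_\alpha$. So Lemma \ref{convex}(1) gives
\[
\int\lceil f_p\rceil\ge A_p+\tfrac12\bigl(\rho(p)-b_\alpha\bigr),\qquad
\int\bigl(\lceil f_p\rceil-1\bigr)_+\ge A_p-\tfrac12\bigl(\rho(p)-b_\alpha\bigr).
\]
Hence the left side in the theorem is at most $\int u$. Since $a(p)\le1$, we have $u\le\deg D_\alpha$, and so $c_\alpha\ge u-(u-K_\alpha)_+$. It therefore suffices to prove
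\begin{equation}\label{loss}
\int(u-K_\alpha)_+\le\frac2{5k}\int u .
\end{equation}

If $X_\alpha$ is exceptional, then $u\le1=K_\alpha$ by \eqref{vanish}, and \eqref{loss} is clear. Otherwise put
\[
f=\Bigl(\sum_pf_p-\nu_\alpha\Bigr)_+,\qquad H=\deg M_\alpha,\qquad\theta=\frac{\kappa_\alpha+1}H .
\]
The function $f$ is convex, and $f\le H$ by \eqref{vanish}. By Proposition \ref{comp}(1), $\theta\le\frac{8r}{3k}$, so $\theta^2\le\frac{32}{81k}<\frac2{5k}$. The term of $u$ at $p$ lies in $[f_p,f_p+a(p)]$ if $p\notin N_\alpha$, and in $[f_p-1,f_p]$ if $p\in N_\alpha$. As $u\ge0$, this gives
\[
f\le u\le f+\nu_\alpha+a(X_\alpha).
\]
By \eqref{RR}, the upper bound says $u-K_\alpha\le f-(1-\theta)H$. Now Lemma \ref{convex}(2) gives
\[
\int(u-K_\alpha)_+\le\theta^2\int f\le\theta^2\int u,
\]
which proves \eqref{loss}.
\end{proof}

\section{Stability of weighted pointed nodal curves}

\subsection{Sufficiency}

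Let $(X,L,\bx,\ba)$ be slope semistable, so that $L$ is very ample, and let $\lambda$ be a 1-PS. For $t\ge0$ let
\[
Y_t=\bigcup_{b_\alpha>t}X_\alpha,\qquad \delta(t)=\codim V_t-h^0(L|_{Y_t}).
\]
Thus $Y_t$ is the largest subcurve on which $V_t$ vanishes. Let $z(t)$ be the number of nodes $q\notin Y_t$ with $\rho(q)>t$.

\begin{lemm}\label{count}
We have $\delta(t)\ge z(t)+\sum_{b_\alpha\le t}c_\alpha(t)\ge0$.
\end{lemm}

\begin{proof}
By \eqref{seq}, $V$ has the subspace $U=\bigoplus_\alpha H^0(M_\alpha)$ with quotient $Q=\bigoplus_{q\in\Sigma}L|_q$. So $\codim V_t$ is the codimension of $U\cap V_t$ in $U$ plus the codimension of the image of $V_t$ in $Q$.

An element of $U\cap V_t$ has zero component in $H^0(M_\alpha)$ if $b_\alpha>t$. If $b_\alpha\le t$, its component lies in $H^0(M_\alpha(-D_\alpha(t)))$ by \eqref{vanish}. For non-exceptional $X_\alpha$ this imposes at least $c_\alpha(t)$ conditions: an effective divisor $D\le D_\alpha(t)$ of degree $c_\alpha(t)$ has $\deg M_\alpha(-D)\ge2g_\alpha-1$, so $H^1(M_\alpha(-D))=0$.

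The image of $V_t$ in $Q$ vanishes at the nodes with $\rho(q)>t$, and there are $|\Sigma\cap Y_t|+z(t)$ of them. Suppose $X_\alpha$ is exceptional, with $b_\alpha\le t$ and $c_\alpha(t)=1$. By \eqref{vanish}, $D_\alpha(t)$ is then one point $p\notin N_\alpha$, and both nodes on $X_\alpha$ have $\rho(q)\le t$. Sections in $V_t$ vanish at the point $p$ of the line $X_\alpha$, so their values at these two nodes satisfy a non-trivial linear relation. Exceptional components are disjoint, so all the conditions found on $Q$ involve disjoint sets of nodes and are independent.

Adding up, we get
\[
\codim V_t\ge\sum_{b_\alpha>t}h^0(M_\alpha)+|\Sigma\cap Y_t|+z(t)+\sum_{b_\alpha\le t}c_\alpha(t).
\]
By \eqref{seq}, the first two terms add up to $h^0(L|_{Y_t})$.
\end{proof}

\begin{theo}\label{lower}
If $(X,L,\bx,\ba)$ is slope semistable, then for every 1-PS $\lambda$
\[
\tfrac12\,\omega_\ba(\lambda)\ge\int_0^\infty\Bigl(\sigma(Y_t)+(\mu-\mu')\,\delta(t)\Bigr)dt .
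\]
\end{theo}

\begin{proof}
Exactly $\ell_{Y_t}+2z(t)$ pairs $(\alpha,p)$ with $p\in N_\alpha$ satisfy $b_\alpha\le t<\rho(p)$. This and the definition of $Y_t$ give
\begin{align*}
\frac12\sum_\alpha\sum_{p\in N_\alpha}\bigl(\rho(p)-b_\alpha\bigr)&=\int_0^\infty\Bigl(\frac{\ell_{Y_t}}2+z(t)\Bigr)dt,\\
\sum_\alpha\Bigl(d_\alpha+\frac{a(X_\alpha)}2\Bigr)b_\alpha&=\int_0^\infty\Bigl(d_{Y_t}+\frac{a(Y_t)}2\Bigr)dt .
\end{align*}
We sum Theorem \ref{est} over $\alpha$, insert these identities, and use Lemma \ref{count} and $\mu'>1$:
\begin{align*}
E+\frac12\sum_ja_j\rho(x_j)
&\le\int_0^\infty\Bigl(d_{Y_t}+\frac{\ell_{Y_t}}2+\frac{a(Y_t)}2+z(t)+\mu'\sum_{b_\alpha\le t}c_\alpha(t)\Bigr)dt\\
&\le\int_0^\infty\Bigl(\mu\,h^0(L|_{Y_t})-\sigma(Y_t)+\mu'\delta(t)\Bigr)dt .
\end{align*}
On the other hand,
\[
\sum_i\rho_i=\int_0^\infty\codim V_t\,dt=\int_0^\infty\bigl(h^0(L|_{Y_t})+\delta(t)\bigr)dt .
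\]
Substituting both in \eqref{omega} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, sufficiency]
The integrand in Theorem \ref{lower} is non-negative, so a slope semistable curve is semistable. Suppose it is slope stable. For $0\le t<1$ we have $0<\codim V_t<h^0(L)$. So either $\delta(t)>0$, or $0<h^0(L|_{Y_t})<h^0(L)$ and then $\sigma(Y_t)>0$. The integrand is thus positive on $[0,1)$, and $\omega_\ba(\lambda)>0$.
\end{proof}

\subsection{Necessity}

Now let $(X,L,\bx,\ba)$ be semistable. We test \eqref{omega} on particular subgroups, using the following remark. Let $p\in\tX_\alpha$ and $w\ge b_\alpha$, and suppose $\rho_i+\ord_ps_i\ge w$ for all $i$. Then $f_p(t)\ge w-t$, so
\begin{equation}\label{triangle}
A_p\ge\tfrac12(w-b_\alpha)^2 .
\end{equation}

\begin{lemm}\label{nodal}
The curve $X$ is nodal.
\end{lemm}

\begin{proof}
Suppose $q$ is a singular point and not a node. Put $w=3,2,1$ according as $q$ has one, two, or more branches. For $s\in V$ let $v(s)=\min\{\ord_ps\mid\pi(p)=q\}$. Choose a basis compatible with the subspaces $\{v\ge j\}$, and put $\rho_i=(w-v(s_i))_+$.

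Exactly one $s_i$ has $v=0$. If there is one branch, then none has $v=1$, since $q$ is singular, and at most one has $v=2$. If there are two branches, then at most one $s_i$ has $v=1$. Indeed, two such sections would give, for each branch, a function of order one on that branch and of higher order on the other. The completed local ring would then consist of all pairs of power series with equal constant terms, and $q$ would be a node. So $\sum\rho_i\le4,3,1$ in the three cases.

At most two weights are positive. So the $s_i$ of weight zero cut out a point or a line $\Lambda\subset\PP W$, and a point in the third case. (Such $s_i$ exist, since $X$ is not a line.) We have $b_\alpha=0$ unless $X_\alpha=\Lambda$. By \eqref{triangle}, each branch at $q$ not contained in $\Lambda$ contributes at least $w^2/2$ to $E$. A branch can be contained in $\Lambda$ only in the second case, and then only one is. Its component has $d_\alpha=b_\alpha=1$ and contributes at least $1+\frac12$.

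Hence $E\ge\frac92,\frac72,\frac32$ in the three cases. In each case $E\ge\frac98\sum\rho_i>\mu\sum\rho_i$, so $\omega_\ba(\lambda)<0$ by \eqref{omega}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, necessity]
By Lemma \ref{nodal}, only the inequalities for $\sigma$ remain. Let $Y$ be a non-empty proper subcurve. For $X_\beta\not\subset Y$, put $\epsilon_\beta=d_\beta$ if $X_\beta$ lies in the linear span of $Y$, and $\epsilon_\beta=\frac12|X_\beta\cap Y|$ if it does not. We claim that
\begin{equation}\label{test}
d_Y+\frac{a(Y)}2+\sum_{X_\beta\not\subset Y}\epsilon_\beta\le\mu\,h^0(L|_Y),
\end{equation}
with strict inequality if the curve is stable and $h^0(L|_Y)<h^0(L)$.

If $Y$ spans $\PP W$, then $h^0(L)\le h^0(L|_Y)$, and the left side is $d+a(Y)/2\le\mu h^0(L)$. Otherwise give weight $0$ to a basis of the sections vanishing on $Y$, and complete it to a basis of $V$ by vectors of weight $1$. Then $\sum\rho_i\le h^0(L|_Y)$, and $\rho(x_j)=1$ for $x_j\in Y$. Components in the span of $Y$ have $b_\beta=1$. The others have $b_\beta=0$, and $A_p\ge\frac12$ at each point where they meet $Y$, by \eqref{triangle}. The claim now follows from \eqref{omega}.

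It remains to show that $\ell_\beta\le2d_\beta$ for all components. Indeed, this gives $\sum\epsilon_\beta\ge\ell_Y/2$, and \eqref{test} then yields the required inequality for $\sigma(Y)$.

Suppose not, and let $X_\alpha$ have least degree among the components with $\ell_\alpha>2d_\alpha$. Apply \eqref{test} to $Y=X_\alpha$; its right side is at most $\mu(d_\alpha+1)$. If $\epsilon_\beta\ge\frac12|X_\beta\cap Y|$ for all $\beta\ne\alpha$, the left side is at least $d_\alpha+\ell_\alpha/2\ge2d_\alpha+\frac12$. Otherwise some other component $X_\beta$ in the span of $X_\alpha$ has $2d_\beta<\ell_\beta$. Then $d_\beta\ge d_\alpha$ by minimality, so the left side is at least $2d_\alpha$. Moreover $d_\alpha\ge2$, since the span of a line contains no other component. In both cases the left side is at least $\frac54(d_\alpha+1)$. This contradicts $\mu\le\frac{36}{35}$, and Theorem \ref{main} is proved.
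\end{proof}

\end{document}
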